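\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Hi}{{\cal H}}
\newcommand{\Hd}{{\cal H}_{\rm disp}}
\newcommand{\Hac}{{\cal H}_{\rm ac}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Wh}{\widehat W}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\Dim}{{\rm Dim}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

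\title{Undamped quasiparticles in thermal states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider excitations of infinite lifetime in a homogeneous pure phase of a
local quantum system at positive temperature. We prove that if their
dispersion law is not affine on any set of positive measure, then they are
created by free Bose or Fermi fields in a quasi-free state. Narnhofer,
Requardt and Thirring reached this conclusion in 1983 under a hypothesis on
the decay of correlations. We assume no rate of decay and no regularity of the
dispersion law. We also prove that a translation invariant quantum spin system
at infinite temperature has no such excitations, whatever its interaction and
dimension, and that at finite temperature their ideal gas entropy is at most
the entropy of the system.

The proofs use commutator estimates for widely spread wave packets, the
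modular structure of the state, and strong subadditivity of the entropy.
\end{abstract}

\noindent{\bf Keywords\ } {\small KMS state, Liouvillian, quasiparticle,
dynamical structure factor, CCR algebra, quantum spin system, mean entropy}

\tableofcontents

\section{Introduction}

This paper concerns the lifetime of excitations of an infinitely extended
quantum system at positive temperature. An excitation with dispersion law
$\epsilon(k)$ is undamped if some spectral function, regarded as a function of
momentum $k$ and frequency $\lambda$, contains a term
\begin{equation}
Z(k)\,\delta(\lambda-\epsilon(k)).
\label{peak}
\end{equation}
We then call the graph of $\epsilon$ a sharp band. In a ground state, sharp
bands coexist with interactions. The magnons of the Heisenberg ferromagnet are
an example. In a thermal state an excitation keeps colliding with the medium,
and one expects \eqref{peak} to survive only for particles which are free.

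Narnhofer, Requardt and Thirring [NRT] showed that if the correlation
functions of a KMS state decay sufficiently fast, then undamped quasiparticles
are created by quasi-free fields, and the incoming and outgoing fields
coincide. Their theorem is a basic constraint in thermal field theory; see
[La], [BB] and, for its present use, [ALP]. Fast decay of correlations,
however, does not follow from locality and the KMS condition. It is not
expected at critical points or in the presence of Goldstone modes. Our first
aim is to prove the theorem without it. Our second aim is to find out whether
a system of spins can support the resulting free Bose fields. At infinite
temperature we show that it cannot.

The mechanism is as follows. Let $\Omega$ be the thermal vector and let $\xi$
be a wave packet on a sharp band. The time evolution acts on $\xi$ as a
function of the momentum. Therefore, if $\xi$ is close to $B\Omega$ for a
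local operator $B$, the evolved packet is equally close, \emph{at all times},
to $X_t\Omega$, where
\begin{equation}
X_t=\sum_x g_t(x)\,\alpha_x(B),\qquad
g_t(x)=\int e^{it\epsilon(k)-ik\cdot x}\,dk ,
\label{packet}
\end{equation}
and $\alpha_x$ is the translation by $x$. If the band is curved, $g_t$ spreads
out. The commutator of two sums of the form \eqref{packet} is then a spatial
average of local operators, and in a pure phase such an average is nearly a
number. This gives canonical commutation relations. Without mixing estimates
the usual central limit theorems are not available to show that the state is
Gaussian. We obtain this instead from the commutant of the observable algebra.
It contains a second copy of the fields, and the two copies combine to
operators which annihilate $\Omega$.

We now describe the results more closely. The system is given by a factor $\M$
with a cyclic and separating vector $\Omega$, which is invariant under space
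translations and under the dynamics. We require that $\M$ be generated by
operators which commute, or anticommute, with their distant translates.
Lattice systems, continuum gases and relativistic field theories fit into this
framework. A band is called \emph{dispersive} if $\epsilon$ agrees with no
affine function on a set of positive measure. Up to a null set, every band
consists of a dispersive band and countably many straight pieces.

Theorem \ref{free} states that the vectors on dispersive bands of a KMS state
are created from $\Omega$ by Bose and Fermi fields affiliated with $\M$, which
evolve linearly and obey Wick's rule. The exclusion of straight bands is
necessary. Theorem \ref{nogo} states that a spin system in its tracial state
has no dispersive band. It holds for every translation invariant dynamics, in
continuous or discrete time. Theorem \ref{entropy} bounds the entropy of the
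ideal Bose gas built on the dispersive bands by the mean entropy of the state.
It implies that these bands lose their spectral weight at high temperature. We
know of no earlier result of this generality on the absence of sharp bands.

Two questions are not settled here. We do not exclude straight bands, so we
make no claim of ergodicity. Nor do we decide whether a spin system with short
range interactions can have a dispersive band at a finite, nonzero temperature.

\section{Definition of the systems and main results}

Section \ref{setting} contains the hypotheses and the definition of sharp
bands. The results are stated in Section \ref{results}.

\subsection{Definition of the systems}
\label{setting}

\subsubsection{Algebra $\M$, dynamics $\tau_t$ and state $\omega$}

Let $\M$ be a von Neumann algebra on a separable Hilbert space $\Hi$, with a
cyclic and separating unit vector $\Omega$, and put
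$\omega(A)=\ip{\Omega}{A\Omega}$. Scalar products are linear in the second
argument. We work with two sets of hypotheses.

\medskip
{\it Condition A.}
\begin{itemize}
\item {\it Symmetries.} There are mutually commuting automorphisms of $\M$
preserving $\omega$: a group of translations $\alpha_x$, $x\in\Z^d$, $d\geq1$,
a $\sigma$-weakly continuous group $\tau_t$, $t\in\R$, and an involution
$\theta$. We call $A$ even if $\theta(A)=A$ and odd if $\theta(A)=-A$.
\item {\it Locality.} There is a weakly dense unital $*$-subalgebra
$\A\subset\M$, invariant under $\alpha$ and $\theta$, with the following
property. If $A,B\in\A$ have definite parity, then $[A,\alpha_x(B)\}=0$ for
all but finitely many $x$. Here $[\,\cdot\,,\cdot\,\}$ is the anticommutator
if both operators are odd, and the commutator otherwise.
\item {\it Pure phase.} $\M$ is a factor.
\end{itemize}

{\it Condition B.} Condition A holds, and $\A=\bigcup_\Lambda\A_\Lambda$ is
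the algebra of local operators of a spin system ($\theta={\rm id}$), or of
lattice fermions, on $\Z^d$, with $q<\infty$ states per site. Thus
$\A_\Lambda$ is a full matrix algebra of size $q^{|\Lambda|}$.

\medskip
{\it Remarks.} 1) The vector of a KMS state is separating, and extremal KMS
states are factor states [BR]. Condition A is therefore met by the
homogeneous, even, extremal KMS states of a local system, provided the GNS
space is separable. In the continuum we use only the subgroup
$\Z^d\subset\R^d$ of translations.

2) No locality property of $\tau_t$ is required.

3) Time may also be discrete, as for periodically driven systems and quantum
cellular automata. Frequencies then lie in $\R/2\pi\Z$ and time integrals
become sums. The three main theorems and their proofs are unchanged.

\medskip
If $C\in\A$ is even, each weak limit point of $\alpha_x(C)$, $|x|\to\infty$,
lies in the centre of $\M$, and so equals $\omega(C)$. Hence
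\begin{equation}
\lim_{|x|\to\infty}\omega(C^*\alpha_x(C))=|\omega(C)|^2 .
\label{mixing}
\end{equation}
This is the only cluster property used in Theorems \ref{free} and
\ref{entropy}.

\subsubsection{Liouvillian and modular structure}

The momentum $P$ and the Liouvillian $L$ are defined by
\begin{equation*}
U(x,t)A\Omega=\alpha_x\tau_t(A)\Omega,\qquad U(x,t)=e^{i(x\cdot P+tL)} .
\end{equation*}
The spectrum of $P$ lies in the torus $\T^d=[-\pi,\pi)^d$, on which $dk$ and
$|\cdot|$ denote normalized Lebesgue measure. The unitary implementing
$\theta$ splits $\Hi$ into even and odd vectors.

Let $J$ and $\Delta=e^{-h}$ be the modular conjugation and the modular operator
of $(\M,\Omega)$, see [BR]. Thus $J\Delta^{1/2}A\Omega=A^*\Omega$ for
$A\in\M$, $J\M J=\M'$ and $JhJ=-h$. Both commute with $U(x,t)$ and with the
parity. If $\omega$ is a KMS state for $\tau$ at inverse temperature $\beta$,
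then $h=\beta L$. If $\omega$ is a trace, then $h=0$. Since $\M'\Omega$ is
dense, a bounded net in $\M$ converges strongly as soon as it converges on
$\Omega$.

We call a closed subspace $\hh\subset\Hi$ \emph{modular} if it reduces $\Delta$
and $J\hh=\hh$. We then introduce the real subspace
\begin{equation*}
K(\hh)=\{\xi\in\hh\cap{\cal D}(\Delta^{1/2})\ |\ J\Delta^{1/2}\xi=\xi\}.
\end{equation*}
Writing $K=K(\hh)$, one has
\begin{equation}
K+iK=\hh\cap{\cal D}(\Delta^{1/2}),\qquad
\IM\ip{K}{JK}=0,\qquad K\cap JK\subset\ker h .
\label{standard}
\end{equation}
Let $n=(e^h-1)^{-1}$. For vectors $f\in\hh$ whose spectral support with
respect to $h$ is a compact subset of $(0,\infty)$, we use the map of Araki and
Woods [AW],
\begin{equation*}
\kappa f=\sqrt{1+n}\,f+J\sqrt n\,f\ \in K(\hh).
\end{equation*}
A direct calculation gives
\begin{equation}
\IM\ip{\kappa f}{\kappa f'}=\IM\ip{f}{f'},\qquad
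f=\kappa(\sqrt{1+n}\,f)-J\kappa(\sqrt n\,f).
\label{kappa}
\end{equation}
By the second identity, $K+JK$ is dense in $\hh$ if $\hh\perp\ker h$.

\subsubsection{Sharp bands}
\label{bands}

Let $E$ be the joint spectral measure of $(P,L)$, and let $\Hac$ be the
absolutely continuous subspace of $P$. For $\xi\in\Hac$ we can write
\begin{equation*}
\ip{\xi}{E(dk\,d\lambda)\xi}=dk\ \mu_k(d\lambda).
\end{equation*}
When $\xi$ is the component of $A\Omega$ in $\Hac$, the measure $\mu_k$ is the
dynamical structure factor of the observable $A$.

A \emph{band} is the graph $\Gamma$ of a Borel function $\epsilon$ on a Borel
set $\Sigma\subset\T^d$. It is \emph{straight} if $\epsilon(k)=v\cdot k+c$ on
$\Sigma$, for some $v$ and $c$. It is \emph{dispersive} if
\begin{equation}
\big|\{k\in\Sigma\ |\ \epsilon(k)=v\cdot k+c\}\big|=0
\quad\mbox{for all $v\in\R^d$, $c\in\R$.}
\label{dispersive}
\end{equation}
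The set of $(k,\lambda)$ with $\mu_k(\{\lambda\})>0$ is a Borel set with
countable sections. By the Lusin--Novikov theorem it is a countable union of
bands. Every band becomes dispersive after removal of a maximal disjoint
family of straight pieces of positive measure. So the delta peaks of a
structure factor lie on countably many straight or dispersive bands.

Let $\Hd$ be the closed span of the spaces $E(\Gamma)\Hac$, with $\Gamma$
dispersive. It is modular, because $JE(\Gamma)J=E(-\Gamma)$. We decompose it
into modular subspaces,
\begin{equation*}
\Hd=\Hi_0\oplus\Hi_B\oplus\Hi_F .
\end{equation*}
Here $\Hi_F$ consists of the odd vectors, $\Hi_0$ of the even vectors in
$\ker h$, and $\Hi_B$ of the even vectors orthogonal to $\ker h$. We write
$K_0,K_B,K_F$ for the corresponding real subspaces. In a KMS state with
$\beta\neq0$ we have $\Hi_0=\{0\}$, since $\epsilon\neq0$ almost everywhere on
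a dispersive band. In a tracial state we have $\Hi_B=\{0\}$.

\medskip
{\it Remark.} A dispersion law on $\R^d$ which is affine on no set of positive
measure folds into countably many dispersive bands over $\T^d$. This covers
$k^2/2m$ and $\sqrt{k^2+m^2}$ for $m>0$, and also $|k|$ for $d\geq2$.

\medskip
If $\cK\subset\Hac$ is a translation invariant closed subspace, and $m(k)$ is
the spectral multiplicity of $P$ on $\cK$, we set $\Dim\cK=\int m(k)\,dk$.
This is the number of modes per site. The density of states of the bosonic
bands is the Borel measure
\begin{equation*}
\varrho(I)=\Dim\big(1_I(h)\Hi_B\big),\qquad I\subset(0,\infty).
\end{equation*}

\subsubsection{List of symbols}
\begin{equation*}
\begin{array}{cl}
P,\ L & \mbox{momentum and Liouvillian}\\
J,\ e^{-h} & \mbox{modular conjugation and modular operator}\\
\Hd & \mbox{span of the vectors on dispersive bands}\\
\Hi_B,\ \Hi_0 & \mbox{even part of $\Hd$ on which $h\neq0$, respectively $h=0$}\\
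\Hi_F & \mbox{odd part of $\Hd$}\\
K_B,\ K_0,\ K_F & \mbox{fixed points of $J\Delta^{1/2}$ in these spaces}\\
\varrho & \mbox{density of states of $h$ on $\Hi_B$}
\end{array}
\end{equation*}

\subsection{Main results}
\label{results}

In a KMS state with $\beta\neq0$, the first theorem accounts for all of $\Hd$.

\begin{theorem}{\bf (Dispersive bands are free).}
\label{free}
Assume Condition A.
\begin{itemize}
\item[1)] For each $\xi\in K_B$ there is a unique selfadjoint operator
$\varphi(\xi)$, affiliated with $\M$, which has $\Omega$ as an analytic vector
and satisfies $\varphi(\xi)\Omega=\xi$. The unitaries
$W(\xi)=e^{i\varphi(\xi)}\in\M$ obey
\begin{align}
W(\xi)W(\eta)&=e^{-i\IM\ip{\xi}{\eta}}\,W(\xi+\eta),\label{weyl}\\
\ip{\Omega}{W(\xi)\,JW(\eta)J\,\Omega}&=e^{-\|\xi-J\eta\|^2/2}.\label{gauss}
\end{align}
\item[2)] For each $\xi\in K_F$ there is a unique selfadjoint
$\psi(\xi)\in\M$ with $\psi(\xi)\Omega=\xi$. These operators satisfy
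$\{\psi(\xi),\psi(\xi')\}=2\,{\rm Re}\ip{\xi}{\xi'}$ and commute with every
$W(\eta)$. With $\psi_j=\psi(\xi_j)$,
\begin{equation}
\omega\big(\psi_0\psi_1\cdots\psi_mW(\eta)\big)
=\sum_{j=1}^m(-1)^{j-1}\ip{\xi_0}{\xi_j}\,
\omega\big(\psi_1\cdots\psi_{j-1}\psi_{j+1}\cdots\psi_mW(\eta)\big).
\label{wick}
\end{equation}
\item[3)] The automorphism $\alpha_x\tau_t$ maps $W(\xi)$ to $W(U(x,t)\xi)$,
and $\psi(\xi)$ to $\psi(U(x,t)\xi)$.
\end{itemize}
\end{theorem}

{\it Remarks.} 1) The fields are constructed from the wave packets
\eqref{packet} in a limit of large times. The times may be taken positive or
negative, and by uniqueness the outcome is the same. So the incoming and
outgoing fields are equal, and there is no scattering.

2) The theorem fails for straight bands. For an Ising interaction,
$\sigma^z_0$ is conserved, so $(\sigma_0^z-\omega(\sigma_0^z))\Omega$ lies on
the band $\epsilon=0$. For the shift of a spin chain, viewed as a dynamics in
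discrete time, every vector lies on the band $\epsilon(k)=k$. In both cases a
bounded even operator creates a nonzero vector on the band, and its
distribution is not Gaussian.

\medskip
The remaining results concern lattice systems. We call $\omega$ a product
state if $\omega(AB)=\omega(A)\omega(B)$ for local $A,B$ with disjoint supports.

\begin{theorem}{\bf (No dispersive bands at infinite temperature).}
\label{nogo}
Assume Condition B, and let $\omega$ be a product state. Then $\Hi_0=\{0\}$.
In particular, $\Hd=\{0\}$ for a spin system in its tracial state.
\end{theorem}

The mean entropy of $\omega$, and the entropy of an oscillator with Boltzmann
factor $e^{-u}$, are
\begin{equation*}
s(\omega)=\liminf_{\Lambda\uparrow\Z^d}\frac{S(\omega|_{\A_\Lambda})}{|\Lambda|}
\leq\log q,\qquad
b(u)=\frac{u}{e^u-1}-\log(1-e^{-u}).
\end{equation*}
Here $S$ is the von Neumann entropy and $\Lambda$ runs through cubes.

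\begin{theorem}{\bf (Entropy bound).}
\label{entropy}
Under Condition B,
\begin{equation}
\int_0^\infty b(u)\,\varrho(du)\leq s(\omega).
\label{bound}
\end{equation}
\end{theorem}

In a KMS state with $\beta>0$, the left side of \eqref{bound} is
$\sum_j\int_{\Sigma_j}b(\beta\epsilon_j(k))\,dk$, summed over the bosonic
dispersive bands of positive frequency, with multiplicity.

The three theorems are proved in Sections \ref{proof1}--\ref{proof3}. We first
draw some consequences. By the \emph{mean} of a function of time we understand
$\lim_{T\to\infty}\frac1{2T}\int_{-T}^T$. The first corollary says that a spin
correlation cannot decay in the manner of a free wave, which spreads but keeps
its $\ell^2$ norm.

\begin{corollary}
\label{decay}
Consider a spin system satisfying Condition B in its tracial state. Let $A$ be
local and traceless, and let $C(x,t)=\omega(A^*\alpha_x\tau_t(A))$. If
$\sup_x|C(x,t)|$ has mean zero, then so does $\sum_x|C(x,t)|^2$.
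\end{corollary}

{\it Proof.} Since $C(\cdot,0)$ has finite support, $A\Omega\in\Hac$, and the
measures $\mu_k$ have bounded mass. We have
$C(x,t)=\int e^{ik\cdot x}\hat\mu_k(t)\,dk$, where
$\hat\mu_k(t)=\int e^{i\lambda t}\mu_k(d\lambda)$. By the theorems of Parseval
and Wiener, the mean of $\sum_x|C(x,t)|^2$ is
$\int\sum_\lambda\mu_k(\{\lambda\})^2dk$. Suppose it is positive. By Theorem
\ref{nogo} there are $v$, $c$ and $0\leq g\in C_0^\infty((-\pi,\pi)^d)$ with
$\int g(k)\mu_k(\{v\cdot k+c\})\,dk>0$. This number is the mean of
\begin{equation*}
\int g(k)\,e^{-it(v\cdot k+c)}\,\hat\mu_k(t)\,dk .
\end{equation*}
The Fourier coefficients of $g(k)e^{-itv\cdot k}$ are bounded in $\ell^1$,
uniformly in $t$. The last integral is therefore bounded by a constant times
$\sup_x|C(x,t)|$, which contradicts the hypothesis. \eop

\begin{corollary}
Consider a spin system satisfying Condition B in a KMS state with $0<\beta<1$.
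Let $A\in\A$, $A\Omega\in{\cal D}(L)$, $\omega(A)=0$, and put
$\chi=\sum_x|\omega(A^*\alpha_x(A))|$. Then the component $\xi$ of $A\Omega$
in $\Hd$ satisfies
\begin{equation*}
\|\xi\|^2\leq\frac{4\chi\log q}{\log(1/\beta)}+\beta\,\|LA\Omega\|^2 .
\end{equation*}
\end{corollary}

{\it Proof.} The second term bounds the contribution of $|L|>\beta^{-1/2}$.
Since $b(u)\geq\log(1/u)$, inequality \eqref{bound} shows that the subspace of
$\Hi_B$ with $|h|\leq\beta^{1/2}$ has at most $4\log q/\log(1/\beta)$ modes per
site. It is thus carried by a set of momenta of at most this measure. The
momentum density of $A\Omega$ is at most $\chi$. \eop

For interactions of finite range, $\chi$ and $\|LA\Omega\|$ stay bounded as
$\beta\to0$.

\medskip
{\it Example.} Take a spin system whose dynamics conserves the total $S^z$,
such as the Heisenberg model. Let $\omega$ be the product state with one-site
density matrix proportional to $e^{uS^z}$, $u>0$. Then $s(\omega)=b(u)-b(qu)$,
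and $h=u$ on the one-magnon vector $S_0^-\Omega$. Theorem \ref{entropy} gives
\begin{equation*}
\varrho(\{u\})\leq 1-b(qu)/b(u)<1 .
\end{equation*}
In the fully polarized state the magnon band is sharp on the whole Brillouin
zone. In the states $\omega$, no sharp dispersive magnon band covers the zone,
however small the density of reversed spins.

\section{Approximate fields and the commutator method}

We first show that approximate commutation relations in $\M$ can be turned
into exact ones. We then verify the approximate relations on dispersive bands.

\subsection{Two abstract convergence theorems}
\label{abstract}

In this subsection we use only that $\Omega$ is cyclic and separating. Let
$\hh$ be a modular subspace and $K=K(\hh)$. An \emph{approximate field} over
$K$ is a net of maps $X_\nu$ from $K$ to the selfadjoint elements of $\M$,
eventually real linear on each finite dimensional subspace, such that
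$X_\nu(\xi)\Omega\to\xi$ for all $\xi\in K$. No uniform bound on
$\|X_\nu(\xi)\|$ is assumed. The approximate field is of \emph{Bose type} if,
for all $\xi,\eta,\zeta\in K$,
\begin{align}
\big\|\big([X_\nu(\xi),X_\nu(\eta)]-2i\,\IM\ip{\xi}{\eta}\big)\Omega\big\|&\to0,
\label{B1}\\
\big\|\big[[X_\nu(\xi),X_\nu(\eta)],X_\nu(\zeta)\big]\big\|&\to0.
\label{B2}
\end{align}
It is of \emph{Fermi type} if, for all $\xi\in K$,
\begin{equation}
\big\|\big(X_\nu(\xi)^2-\|\xi\|^2\big)\Omega\big\|\to0 .
\label{F1}
\end{equation}

We need two elementary estimates. For selfadjoint $X\in\M$, $Z\in\M'$ and
$\Psi\in\Hi$,
\begin{equation}
\|(e^{isX}-1)\Psi\|\leq2\|\Psi-Z\Omega\|+|s|\,\|Z\|\,\|X\Omega\| .
\label{equicont}
\end{equation}
Together with $e^{isX}\Omega-\Omega=i\int_0^se^{irX}X\Omega\,dr$, this shows
that every approximate field satisfies
\begin{equation}
\limsup_\nu\big\|e^{isX_\nu(\xi)}\Omega-\Omega-is\xi\big\|=o(s),\qquad s\to0 .
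\label{derivative}
\end{equation}
The second estimate holds for all bounded selfadjoint $X,Y$, and is checked in
Appendix \ref{appcomm}:
\begin{equation}
\big\|e^{iX}e^{iY}-e^{i(X+Y)}e^{-[X,Y]/2}\big\|
\leq\|[X,[X,Y]]\|+\|[Y,[X,Y]]\| .
\label{bch}
\end{equation}

\begin{theorem}{\bf (Bose fields).}
\label{bose}
Let $\hh\perp\ker h$, and let $X_\nu$ be an approximate field of Bose type over
$K$. Then assertion 1) of Theorem \ref{free} holds with $K$ in place of $K_B$,
and $e^{iX_\nu(\xi)}\to W(\xi)$ strongly.
\end{theorem}

{\it Proof.} We begin with uniqueness. If $\varphi$ is selfadjoint and
affiliated with $\M$, $\Omega$ is analytic for $\varphi$, and
$\varphi\Omega=\xi$, then
\begin{equation*}
\ip{Z\Omega}{\varphi^{m+1}\Omega}=\ip{Z\xi}{\varphi^m\Omega},\qquad Z\in\M'.
\end{equation*}
So $\xi$ determines all $\varphi^m\Omega$, hence $e^{is\varphi}\Omega$ for
small $s$. As $\Omega$ is separating, it determines $\varphi$.

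For the existence proof, fix an ultrafilter $\cal U$ containing the tails of
the net. Let $\widehat\Hi$ be the Hilbert space ultrapower of $\Hi$. It consists
of the bounded nets of vectors, modulo null vectors, with scalar product
$\lim_{\cal U}\ip{\Phi_\nu}{\Psi_\nu}$. We identify $\Hi$ with the constant
nets, and denote the projection onto it by $\Pi$. Bounded nets of operators act
on $\widehat\Hi$ termwise.

\medskip
{\it Step 1: Weyl relations.} For $\eta\in JK$ put
$X'_\nu(\eta)=JX_\nu(J\eta)J\in\M'$. These operators satisfy
$X_\nu'(\eta)\Omega\to\eta$ and the analogues of \eqref{B1}, \eqref{B2},
\eqref{derivative}. By \eqref{standard} and \eqref{kappa}, the sum $D=K+JK$ is
direct and dense in $\hh$. Define unitaries on $\widehat\Hi$ by
\begin{equation*}
\Wh(\xi+\eta)=\big(e^{iX_\nu(\xi)}e^{iX'_\nu(\eta)}\big)_\nu,
\qquad \xi\in K,\ \eta\in JK .
\end{equation*}
Let $\cF$ be the smallest closed subspace which contains $\Omega$ and is
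invariant under them. For $\xi,\xi'\in K$, \eqref{bch} and \eqref{B2} give
$\Wh(\xi)\Wh(\xi')=\Wh(\xi+\xi')V$, where
$V=(e^{-[X_\nu(\xi),X_\nu(\xi')]/2})_\nu$. By \eqref{B2}, $V$ commutes with
every $\Wh(\zeta)$, $\zeta\in D$. By \eqref{B1},
$V\Omega=e^{-i\IM\ip{\xi}{\xi'}}\Omega$. So $V$ equals this phase on $\cF$. The
same argument applies to $JK$, and $\IM\ip{K}{JK}=0$. Hence, on $\cF$,
\begin{equation}
\Wh(\chi)\Wh(\zeta)=e^{-i\IM\ip{\chi}{\zeta}}\,\Wh(\chi+\zeta),
\qquad\chi,\zeta\in D.
\label{weylhat}
\end{equation}
From \eqref{equicont} and \eqref{derivative} we obtain
\begin{equation}
\frac d{ds}\Wh(s\zeta)\Omega\,\Big|_{s=0}=i\zeta,\qquad\zeta\in D,
\label{dhat}
\end{equation}
the derivative being taken in norm.

\medskip
{\it Step 2: the state is Gaussian.} Let
$G(\zeta)=\ip{\Omega}{\Wh(\zeta)\Omega}$. By \eqref{weylhat},
\begin{equation*}
\ip{\Wh(-s\chi)\Omega}{\Wh(\zeta)\Omega}
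=e^{-2is\,\IM\ip{\chi}{\zeta}}\ip{\Omega}{\Wh(\zeta)\Wh(s\chi)\Omega}.
\end{equation*}
Differentiation at $s=0$ yields
\begin{equation*}
\ip{\chi}{\Wh(\zeta)\Omega}-\ip{\Omega}{\Wh(\zeta)\chi}
=iG(\zeta)\big(\ip{\chi}{\zeta}-\ip{\zeta}{\chi}\big).
\end{equation*}
By density this holds for all $\chi$ in the \emph{complex} space $\hh$. We may
therefore equate the parts which are antilinear in $\chi$, and find
$\ip{\chi}{\Wh(\zeta)\Omega}=iG(\zeta)\ip{\chi}{\zeta}$. It follows that
\begin{equation*}
\frac d{ds}G(s\zeta)=i\ip{\zeta}{\Wh(s\zeta)\Omega}=-s\|\zeta\|^2G(s\zeta),
\qquad\mbox{so}\qquad G(\zeta)=e^{-\|\zeta\|^2/2}.
\end{equation*}
Thus $\cF$ can be identified with the symmetric Fock space over $\hh$, with
$\Omega$ as the vacuum and $\Wh(\zeta)=e^{i(a^*(\zeta)+a(\zeta))}$. The complex
span of $JK$ is dense in $\hh$. Hence the coherent vectors $\Wh(\eta)\Omega$,
$\eta\in JK$, are total in $\cF$.

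\medskip
{\it Step 3: return to $\Hi$.} Fix $\xi\in K$, and let
$\Psi_m=(a^*(\xi)+a(\xi))^m\Omega\in\cF$. We show by induction that
$\Psi_m\in\Hi$, the case $m=0$ being clear. Given $\eta\in JK$, let $w\in\M'$
be the weak limit of $e^{iX'_\nu(\eta)}$ along $\cal U$, and put
$Z=\Wh(\eta)-w$. Then $Z\Hi\perp\Hi$, $Z\Omega=(1-\Pi)\Wh(\eta)\Omega$, and $Z$
commutes with $\Wh(s\xi)$. Therefore
\begin{equation*}
\ip{Z\Omega}{\Wh(s\xi)\Psi_m}=\ip{Z\,\Wh(-s\xi)\Omega}{\Psi_m}.
\end{equation*}
If $\Psi_m\in\Hi$, differentiation at $s=0$ gives
$\ip{Z\Omega}{\Psi_{m+1}}=\ip{Z\xi}{\Psi_m}=0$. So $(1-\Pi)\Psi_{m+1}$ is
orthogonal to all $\Wh(\eta)\Omega$, $\eta\in JK$, and hence to $\cF$. In
particular it is orthogonal to $\Psi_{m+1}$, which means that
$\Psi_{m+1}\in\Hi$.

Summing the exponential series, we get $\Wh(\xi)\Omega\in\Hi$. In other words,
$e^{iX_\nu(\xi)}\Omega$ converges in norm along $\cal U$. Consequently
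$e^{\pm iX_\nu(\xi)}$ converge strongly to unitaries $W(\pm\xi)\in\M$. Relation
\eqref{weyl} holds on $\Omega$ by \eqref{weylhat}, hence in $\M$. The left side
of \eqref{gauss} is $G(\xi-J\eta)$. The group $s\mapsto W(s\xi)$ is strongly
continuous by \eqref{equicont}. Its generator $\varphi(\xi)$ has a Gaussian
distribution in $\Omega$, and $\varphi(\xi)\Omega=\xi$ by \eqref{dhat}. By
uniqueness the limit does not depend on $\cal U$, so the net itself converges.
\eop

{\it Remark.} Step 2 is a version of the familiar derivation of Wick's rule
from the KMS condition for a linear dynamics; compare [RST]. The control of
asymptotic fields by means of operators commuting with them goes back to
Buchholz's collision theory for massless particles [Bu].

\begin{theorem}{\bf (Fermi fields).}
\label{fermi}
Let $Y_\nu$ be an approximate field of Fermi type over $K$. For each $\xi\in K$
there is a unique selfadjoint $\psi(\xi)\in\M$ with $\psi(\xi)\Omega=\xi$, and
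$\{\psi(\xi),\psi(\xi')\}=2\,{\rm Re}\ip{\xi}{\xi'}$.
\end{theorem}

{\it Proof.} Let $\|\xi\|=1$. Since $|y-{\rm sgn}\,y|\leq|y^2-1|$ for real $y$,
\eqref{F1} implies that ${\rm sgn}(Y_\nu(\xi))\Omega\to\xi$. So
${\rm sgn}(Y_\nu(\xi))$ converges strongly to a selfadjoint contraction
$\psi(\xi)\in\M$ with $\psi(\xi)\Omega=\xi$. The positive operator
$1-\psi(\xi)^2$ has expectation zero, and so it vanishes. Because $\Omega$ is
separating, $\psi(\xi)$ is unique and extends to a real linear function of
$\xi\in K$. Now polarize the identity $\psi(\xi)^2=\|\xi\|^2$. \eop

\subsection{Outline of the proofs of Theorems \ref{free}--\ref{entropy}}

For Theorem \ref{free} it remains to produce approximate fields over $K_B$ and
$K_F$. We take $\tau_{-t}(X_t)$, with $X_t$ essentially as in \eqref{packet}.
The order of the choices matters. First $B$ is chosen so that $B\Omega$ is
close to $\xi$. This makes the constants in the commutator estimates large.
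Then $t$ is chosen so that $\|g_t\|_\infty$ is small enough to compensate. The
second choice does not spoil the first, because the band is sharp.

Theorems \ref{nogo} and \ref{entropy} rest on one further observation. The
fields have mirror images in $\M'$, with which they are strongly correlated.
These correlations can be detected by local operators. But the spins in a cube
$\Lambda$ can hold only an amount of information about $\M'$ which is
proportional to their entropy. For $h=0$ the fields are classical Gaussian
variables, perfectly correlated with their images. They carry an infinite
amount of information per site, which is impossible. For $h=u>0$ each mode uses
up the entropy $b(u)$.

\subsection{Approximate fields on dispersive bands}

From now on Condition A is in force. The first lemma, proved in Appendix
\ref{appdisp}, replaces stationary phase estimates.

\begin{lemma}
\label{spreading}
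Let $\epsilon$ define a dispersive band over $\Sigma$, and let
$g_t(x)=\int_\Sigma e^{it\epsilon(k)-ik\cdot x}dk$. Then $\|g_t\|_{\ell^4}$ is
an even function of $t$ with mean zero.
\end{lemma}

For $B\in\A$ and $f:\Z^d\to\C$ of finite support we write
$B(f)=\sum_xf(x)\alpha_x(B)$. A family
\begin{equation*}
X_t=\sum_{i=1}^rB_i(f_{i,t}),\qquad t\in\R,
\end{equation*}
is called \emph{dilute} if the $B_i\in\A$ have a common parity,
$\omega(B_i)=0$, and
\begin{equation*}
\sup_{i,t}\|f_{i,t}\|_2<\infty,\qquad \max_i\|f_{i,t}\|_\infty\leq\vartheta(t),
\end{equation*}
for a bounded, measurable, even function $\vartheta$ of mean zero. Adjoints and
linear combinations of dilute families of one parity are dilute. Finitely many
dilute families admit a common $\vartheta$, and $\vartheta$ takes arbitrarily
small values at arbitrarily large times of either sign.

\begin{lemma}
\label{approx}
Let $\xi\in K(\Hd)$ be even or odd, and let $\delta>0$. There is a dilute family
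of selfadjoint operators $X_t$, with the parity of $\xi$, such that
\begin{equation*}
\|X_t\Omega-e^{itL}\xi\|\leq\delta\qquad\mbox{for all $t$.}
\end{equation*}
\end{lemma}

{\it Proof.} Let $\|\cdot\|_\#$ be the graph norm of $\Delta^{1/2}$. The
projections $E(\Gamma)$ commute with each other, with $\Delta$ and with the
parity. So $\xi$ can be approximated in this norm by finite sums of vectors
$\xi'\in E(\Gamma)\Hac\cap{\cal D}(\Delta^{1/2})$ of the same parity, with
$\Gamma$ dispersive.

Consider one such $\xi'$, and let $\delta'>0$. Since $\A$ is $*$-strongly dense
in $\M$, there is a $B\in\A$ with $\|B\Omega-\xi'\|_\#\leq\delta'$. We may take
$B$ with the parity of $\xi'$ and, as $\xi'\perp\Omega$, with $\omega(B)=0$. Put
$\hat g_t=1_\Sigma\, e^{it\epsilon}$, so that
$e^{itL}\xi'=\hat g_t(P)\xi'$. The Fej\'er means of $\hat g_t$ are bounded by
$1$ and converge to $\hat g_t$ in measure. Since $\xi'$ and
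$\Delta^{1/2}\xi'$ lie in $\Hac$, one of these means,
$\hat f_t(k)=\sum_xf_t(x)e^{ik\cdot x}$, satisfies
$\|(\hat f_t-\hat g_t)(P)\xi'\|_\#\leq\delta'$. As
$B(f_t)\Omega=\hat f_t(P)B\Omega$, we obtain
\begin{equation*}
\|B(f_t)\Omega-e^{itL}\xi'\|_\#\leq2\delta' .
\end{equation*}
Moreover $|f_t(x)|\leq|g_t(x)|$, so $B(f_t)$ is dilute by Lemma
\ref{spreading}.

Adding these families, with $\delta'$ small, gives a dilute family
$\widetilde X_t$ with $\|\widetilde X_t\Omega-e^{itL}\xi\|_\#\leq\delta$. The
vector $e^{itL}\xi$ is fixed by $J\Delta^{1/2}$, so
$\|\widetilde X_t^*\Omega-e^{itL}\xi\|\leq\delta$ as well. Take
$X_t=(\widetilde X_t+\widetilde X_t^*)/2$. \eop

The next lemma is proved in Appendix \ref{appcomm}. Estimates of this kind are
known from the theory of fluctuation operators of Goderis, Verbeure and Vets
[GVV].

\begin{lemma}
\label{comm}
Let $X_t,Y_t,Z_t$ be dilute families with a common function $\vartheta$. Along
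any sequence of times with $\vartheta(t)\to0$, the following hold.
\begin{itemize}
\item[1)] If $X_t$ and $Y_t$ have the same parity and $C_t=[X_t,Y_t\}$, then
$\|(C_t-\omega(C_t))\Omega\|\to0$.
\item[2)] If all three families are even, then $\|[[X_t,Y_t],Z_t]\|\to0$.
\item[3)] If $X_t$ is even and $Y_t$ is odd, then $\|[X_t,Y_t]\|\to0$.
\item[4)] If Condition B holds, $\omega$ is a product state, and $X_t$ is even
and selfadjoint, then $\omega(e^{iX_t})-e^{-\omega(X_t^2)/2}\to0$.
\end{itemize}
\end{lemma}

Let $\M_\omega$ be the centralizer of $\omega$, that is, the fixed point algebra
of the modular group. The restriction of $\omega$ to $\M_\omega$ is a trace.

\begin{proposition}
\label{fields}
\begin{itemize}
\item[1)] There are approximate fields $X_\nu$ of Bose type over $K_B$ and
$Y_\nu$ of Fermi type over $K_F$, on the same directed set, such that
$\|[X_\nu(\xi),Y_\nu(\eta)]\|\to0$ for all $\xi\in K_B$, $\eta\in K_F$.
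\item[2)] If Condition B holds and $\omega$ is a product state, there is an
approximate field of Bose type over $K_0$, with values in $\M_\omega$, such
that $\omega(e^{iX_\nu(\xi)})\to e^{-\|\xi\|^2/2}$.
\end{itemize}
\end{proposition}

{\it Proof.} 1) The indices are the pairs $\nu=(F,\delta)$, with
$F\subset K_B\cup K_F$ finite and $\delta>0$. They are directed by increasing
$F$ and decreasing $\delta$. Apply Lemma \ref{approx}, with sufficient
accuracy, to bases of the real spans of $F\cap K_B$ and $F\cap K_F$, and extend
linearly. This gives dilute families $X_t(\xi)$, $Y_t(\eta)$, real linear on
these spans, such that
\begin{equation*}
\|X_t(\xi)\Omega-e^{itL}\xi\|\leq\delta,\qquad
\|Y_t(\eta)\Omega-e^{itL}\eta\|\leq\delta
\end{equation*}
for all $t$ and all arguments in $F$. Now choose $t$, of either sign, with
$|t|\geq1/\delta$, such that the norms in Lemma \ref{comm}, 1)--3), are at most
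$\delta$ for all arguments in $F$. Put
\begin{equation*}
X_\nu(\xi)=\tau_{-t}(X_t(\xi)),\qquad Y_\nu(\eta)=\tau_{-t}(Y_t(\eta))
\end{equation*}
on the two spans, and set these maps equal to zero elsewhere. All the estimates
are preserved by $\tau_{-t}$. In particular $X_\nu(\xi)\Omega\to\xi$ and
$Y_\nu(\eta)\Omega\to\eta$. It follows that
$\omega([X_\nu(\xi),X_\nu(\xi')])\to2i\,\IM\ip{\xi}{\xi'}$ and
$\omega(Y_\nu(\eta)^2)\to\|\eta\|^2$, which proves \eqref{B1}--\eqref{F1}.

2) The modular group of a product state leaves each $\A_\Lambda$ invariant.
The average of $B\in\A_\Lambda$ over this group lies in
$\A_\Lambda\cap\M_\omega$, and it maps $\Omega$ to the projection of $B\Omega$
onto $\ker h$. For $\xi\in K_0$ we may therefore take $B\in\M_\omega$ in the
proof of Lemma \ref{approx}. Since $\alpha$ and $\tau$ preserve $\M_\omega$,
the construction in 1) stays within $\M_\omega$. When choosing $t$ we also use
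Lemma \ref{comm}, 4). \eop

\section{Proof of Theorem \ref{free}}
\label{proof1}

1) This follows from Proposition \ref{fields} and Theorem \ref{bose}.

2) Proposition \ref{fields} and Theorem \ref{fermi} give the operators
$\psi(\xi)$ and their anticommutation relations. Let $\xi\in K_F$ and
$\eta\in K_B$. We have $\|[e^{iX_\nu(\eta)},Y_\nu(\xi)]\|\to0$. Also
$e^{\pm iX_\nu(\eta)}\to W(\pm\eta)$ strongly, and
$Y_\nu(\xi)Z\Omega\to Z\xi=\psi(\xi)Z\Omega$ for $Z\in\M'$. Taking matrix
elements between vectors in $\M'\Omega$, we find $[W(\eta),\psi(\xi)]=0$.

By uniqueness, $\psi(\xi)$ is odd and $W(\eta)$ is even. So both sides of
\eqref{wick} vanish for even $m$. Let $m$ be odd. Denote the $j$-th expectation
on the right side of \eqref{wick} by $c_j$, and put
\begin{equation*}
R=\psi_1\cdots\psi_mW(\eta)-\sum_{j=1}^m(-1)^{j-1}c_j\,\psi_j .
\end{equation*}
The relations already proved give $\omega(\psi(\xi)R+R\psi(\xi))=0$ for all
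$\xi\in K_F$. In terms of the modular operator this reads
\begin{equation*}
\ip{\xi}{R\Omega}+\ip{\Delta^{1/2}\xi}{\Delta^{1/2}R\Omega}=0 .
\end{equation*}
By \eqref{standard}, the identity extends to all
$\xi\in\Hi_F\cap{\cal D}(\Delta^{1/2})$. Choosing for $\xi$ the projection of
$R\Omega$ onto $\Hi_F$, we see that this projection is zero. Hence
$\omega(\psi_0R)=0$, which is \eqref{wick}.

3) The images of $\varphi(\xi)$ and $\psi(\xi)$ under conjugation with $U(x,t)$
have the properties which characterize the fields at $U(x,t)\xi$. \eop

\section{Proof of Theorem \ref{nogo}}
\label{proof2}

\subsection{Entropy inequalities}

Fix a normal state. Let $\cR$ be a type I factor or a finite dimensional
abelian algebra, and let $\cB$ be a von Neumann algebra commuting with $\cR$.
We write $S(\cR)$ for the entropy of the state restricted to $\cR$. The mutual
information $I(\cR:\cB)$ is the relative entropy of the joint state on
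$\cR\otimes\cB$ with respect to the product of its marginals. It equals
$S(\cR)+S(\cB)-S(\cR\otimes\cB)$ when $\cB$ is a type I factor and these
entropies are finite. It increases with $\cB$, and the martingale theorem for
relative entropy ([OP], Chapter 5) gives, for $\cR$ commuting with $\M$,
\begin{equation}
I(\cR:\A_\Lambda)\uparrow I(\cR:\M)\qquad\mbox{as }\Lambda\uparrow\Z^d .
\label{martingale}
\end{equation}

Let $\cR_1,\ldots,\cR_N$ be such algebras, of finite entropy, commuting with
each other and with $\cB=\A_\Lambda$. Let $\cR$ be their tensor product. Strong
subadditivity [LR] implies
\begin{equation*}
S(\cR\otimes\cB)-S(\cB)\leq\sum_a\big(S(\cR_a\otimes\cB)-S(\cB)\big).
\end{equation*}
Since $S(\cR\otimes\cB)\geq0$, we conclude that
\begin{equation}
\sum_a\big(I(\cR_a:\A_\Lambda)-S(\cR_a)\big)\leq S(\A_\Lambda).
\label{quantum}
\end{equation}
If the $\cR_a$ are abelian and statistically independent, then
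$S(\cR\otimes\cB)\geq S(\cR)=\sum_aS(\cR_a)$. In this case we obtain the
stronger inequality
\begin{equation}
\sum_aI(\cR_a:\A_\Lambda)\leq S(\A_\Lambda).
\label{classical}
\end{equation}

\subsection{The space $\Hi_0$}

Let $X_\nu$ be the approximate field of Proposition \ref{fields}, 2). For
selfadjoint $X,Y\in\M_\omega$, Duhamel's formula and the trace property give
$\|(e^{iX}-e^{iY})\Omega\|\leq\|(X-Y)\Omega\|$. Hence $e^{iX_\nu(\xi)}$
converges strongly to a unitary $W(\xi)\in\M$, for every $\xi\in K_0$. The
vectors of $K_0$ are fixed by $J$, so their scalar products are real. By
\eqref{bch}, \eqref{B1}, \eqref{B2} and Proposition \ref{fields},
\begin{equation*}
W(\xi)W(\eta)=W(\xi+\eta),\qquad\omega(W(\xi))=e^{-\|\xi\|^2/2}.
\end{equation*}
The generators $\varphi(\xi)$ thus form a commuting, centred Gaussian family
with covariance $\ip{\xi}{\eta}$, and $\varphi(\xi)\Omega=\xi$ by
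\eqref{derivative}. The same statements hold for the operators
$J\varphi(\xi)J$, which are affiliated with $\M'$.

A stationary Gaussian field with absolutely continuous spectrum is known to
have infinite entropy [Ru]. We need a form of this fact which allows for
noncommuting local approximations. Suppose that $K_0$ contains a vector
$\xi\neq0$. Its momentum density $p(k)$ is even, since $J\xi=\xi$. After
applying $1_{\{p\leq c\}}(P)$, with $c$ large, and rescaling, we may assume
that $p\leq1$. Put $m=\|\xi\|^2>0$. Given $\delta>0$ with $8\delta^2<m^2$,
choose a cube $\Lambda_0$ and a selfadjoint $B\in\A_{\Lambda_0}$ with
$\|B\Omega-\xi\|\leq\delta$.

Let $\Lambda$ be a cube. The Gram matrix of the vectors $U(x,0)\xi$,
$x\in\Lambda$, is real and symmetric, lies between $0$ and $1$, and has trace
$m|\Lambda|$. Let $w_a$ be a real orthonormal basis of eigenvectors, with
eigenvalues $\lambda_a$. Set
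\begin{equation*}
\xi_a=\sum_{x\in\Lambda}w_a(x)U(x,0)\xi,\qquad G_a=J\varphi(\xi_a)J,\qquad
\delta_a=\|B(w_a)\Omega-\xi_a\| .
\end{equation*}
The $\xi_a$ are orthogonal, so the $G_a$ are independent Gaussian variables,
with variances $\lambda_a$. Also
$\sum_a\delta_a^2=|\Lambda|\,\|B\Omega-\xi\|^2\leq\delta^2|\Lambda|$. At least
$m|\Lambda|/2$ indices have $\lambda_a\geq m/2$, and at most $m|\Lambda|/4$ have
$\delta_a^2>4\delta^2/m$. So for at least $m|\Lambda|/4$ indices,
\begin{equation}
\lambda_a\geq m/2\qquad\mbox{and}\qquad\delta_a^2\leq4\delta^2/m .
\label{good}
\end{equation}

For each $a$, the operators $G_a$ and $B(w_a)\in\A_{\Lambda+\Lambda_0}$
commute. They define two classical random variables whose difference has second
moment $\delta_a^2$. If a variable approximates a Gaussian variable of variance
$\lambda_a$ with this mean square error, their mutual information is at least
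$\frac12\log(\lambda_a/\delta_a^2)$; this is Shannon's rate distortion bound
([CT], Chapter 10). Classical mutual information is the supremum of its values
on finite partitions. By monotonicity, \eqref{good} therefore implies
\begin{equation*}
\sup_{\cR_a}I(\cR_a:\A_{\Lambda+\Lambda_0})\geq\frac12\log\frac{m^2}{8\delta^2},
\end{equation*}
where $\cR_a$ runs through the finite dimensional algebras of functions of
$G_a$. Inequality \eqref{classical} now gives
\begin{equation*}
\frac{m|\Lambda|}8\,\log\frac{m^2}{8\delta^2}\leq|\Lambda+\Lambda_0|\log q .
\end{equation*}
Letting first $\Lambda\uparrow\Z^d$ and then $\delta\to0$, we reach a
contradiction. Thus $K_0=\{0\}$, and $\Hi_0=K_0+iK_0=\{0\}$. For a spin system
in its tracial state, $\Hd=\Hi_0$. \eop

\section{Proof of Theorem \ref{entropy}}
\label{proof3}

The left side of \eqref{bound} has the form of the dynamical entropy of a
Bogoliubov automorphism, computed in [Ne], and dynamical entropy is compared
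with mean entropy in [CNT]. We give a direct proof, which applies in every
dimension and to arbitrary multiplicity functions. Fix $0<\gamma<1/2$ and a
compact interval $I\subset(0,\infty)$.

\subsection{A single mode}

Let $u\in I$ and $0<\eta<1$. Let $f\in\Hi_B$ have spectral support in
$[u-\eta,u]\cap I$ with respect to $h$, and let $1-\eta\leq\|f\|^2\leq1$. Put
$f^\circ=f/\|f\|$. We shall encounter the Gaussian state of two oscillators
with characteristic function
\begin{equation}
\exp\Big(-\tfrac12\|\kappa(zf^\circ)-J\kappa(z'f)\|^2
-\tfrac12(1-\|f\|^2)|z'|^2\Big),\qquad(z,z')\in\C^2,
\label{twomode}
\end{equation}
the symplectic form being $\IM\bar z_1z_2-\IM\bar z_1'z_2'$. Write $S_{12}$ for
its entropy and $S_1$ for the entropy of the first oscillator. The vector in
\eqref{twomode} is the orthogonal sum
\begin{equation*}
\big(z\sqrt{1+n}\,f^\circ-z'\sqrt n\,f\big)
+J\big(z\sqrt n\,f^\circ-z'\sqrt{1+n}\,f\big).
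\end{equation*}
Let $n_u=(e^u-1)^{-1}$. As $\eta\to0$, the coefficients of the exponent in
\eqref{twomode} therefore converge, uniformly in $f$ and $u\in I$, to those of
\begin{equation*}
-\tfrac12\big|\sqrt{1+n_u}\,z-\sqrt{n_u}\,z'\big|^2
-\tfrac12\big|\sqrt{n_u}\,z-\sqrt{1+n_u}\,z'\big|^2 .
\end{equation*}
This is the exponent of the vacuum composed with a symplectic map, so it
describes a pure state. Its first marginal is thermal, with mean occupation
$n_u$ and entropy $b(u)$. The entropy of a Gaussian state is a continuous
function of its covariance matrix ([Ho], Chapter 12). Hence, for all
sufficiently small $\eta$, depending only on $\gamma$ and $I$,
\begin{equation}
S_1-S_{12}\geq(1-\gamma)\,b(u).
\label{onemode}
\end{equation}

\subsection{Counting the modes}

Partition $I$ into finitely many intervals $I_i$ of length at most $\eta$, with
right endpoints $u_i$, and discard those with $\varrho(I_i)=0$. Let
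$\cK_i=1_{I_i}(h)\Hi_B$, with multiplicity function $m_i(k)$. Choose numbers
$0<D_i<\varrho(I_i)=\int m_i(k)\,dk$.

Restrict the translations to the sublattice $\ell\Z^d$, whose dual torus we call
$\T_\ell$. The multiplicity function of $\cK_i$ becomes $\sum_pm_i(k+p)$, where
$p$ runs through the $\ell^d$ points of $(2\pi/\ell)\Z^d$ in $\T^d$. The average
of an $L^2$ function over these shifts converges in $L^2$ to its integral as
$\ell\to\infty$, as one sees from its Fourier series. We apply this to a bounded
truncation of $m_i$. For large $\ell$ and all $i$, the new multiplicity is then
at least $r_i=\lceil D_i\ell^d\rceil$ on a set $\Sigma_i\subset\T_\ell$ of
normalized measure at least $1-\eta$. Thus $\cK_i$ contains a copy of
$L^2(\Sigma_i;\C^{r_i})$, on which $U(x,0)$, $x\in\ell\Z^d$, acts as
multiplication by $e^{ik\cdot x}$.

To fill in the missing momenta we introduce the auxiliary space
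\begin{equation*}
\cK^c=\bigoplus_iL^2(\T_\ell\setminus\Sigma_i;\C^{r_i}).
\end{equation*}
The products of $e^{ik\cdot x}$ with the $j$-th basis vector of $\C^{r_i}$ form
an orthonormal system in $\bigoplus_iL^2(\T_\ell;\C^{r_i})$. We label them by
$a=(i,j,x)$ and split them as $f_a\oplus f_a^c\in\cK_i\oplus\cK^c$. Then
\begin{equation}
\ip{f_a}{f_{a'}}+\ip{f_a^c}{f_{a'}^c}=\delta_{aa'},\qquad
\|f_a\|^2\geq1-\eta,\qquad f_{(i,j,x)}=U(x,0)f_{(i,j,0)} .
\label{modes}
\end{equation}

Let $W^c$ be the Fock representation of the Weyl relations \eqref{weyl} over
$\cK^c$, conjugated by an antiunitary which fixes the vacuum $\Omega^c$. We work
in the state given by $\Omega\otimes\Omega^c$, identify $\M$ with
$\M\otimes1$, and define
\begin{equation*}
V_a(z')=JW(\kappa(z'f_a))J\otimes W^c(z'f_a^c),\qquad z'\in\C .
\end{equation*}
By \eqref{weyl}, \eqref{kappa} and \eqref{modes}, each $V_a$ is a regular Weyl
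system with one degree of freedom, and different $V_a$ commute. By the
Stone--von Neumann theorem they generate commuting type I factors $\cR_a$. These
have finite entropy and commute with $\M$.

The operators $W(\kappa(zf_a^\circ))$, $z\in\C$, generate a type I factor
${\cal L}_a\subset\M$. By \eqref{gauss}, the joint state of ${\cal L}_a$ and
$\cR_a$ is \eqref{twomode}, with $f=f_a$. So \eqref{onemode} gives
\begin{equation*}
I(\cR_a:\M)-S(\cR_a)\geq I(\cR_a:{\cal L}_a)-S(\cR_a)
=S_1-S_{12}\geq(1-\gamma)\,b(u_i).
\end{equation*}
There are finitely many labels with $x=0$. By \eqref{martingale}, there is a
cube $\Lambda_0$ such that, for these labels,
\begin{equation*}
I(\cR_a:\A_{\Lambda_0+x})-S(\cR_a)\geq(1-2\gamma)\,b(u_i).
\end{equation*}
By Theorem \ref{free}, 3), the joint state of $\cR_a$ and $\A_{\Lambda_0+x}$
does not depend on $x$. The inequality thus holds for all $a=(i,j,x)$.

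Apply \eqref{quantum} to a large cube $\Lambda$ and to all labels with
$\Lambda_0+x\subset\Lambda$. The number of such $x\in\ell\Z^d$ is
$(1+o(1))|\Lambda|/\ell^d$. Dividing by $|\Lambda|$, we obtain
\begin{equation*}
s(\omega)\geq(1-2\gamma)\sum_i\frac{r_i}{\ell^d}\,b(u_i)
\geq(1-2\gamma)\sum_iD_i\,b(u_i).
\end{equation*}
Now let, in this order, $D_i\uparrow\varrho(I_i)$, $\eta\to0$, $\gamma\to0$ and
$I\uparrow(0,\infty)$. This proves \eqref{bound}. \eop

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{spreading}}
\label{appdisp}

Parseval's identity, applied to $|g_t|^2$, gives
\begin{equation*}
\sum_x|g_t(x)|^4=\iiint
e^{it[\epsilon(k+p)-\epsilon(k)-\epsilon(k'+p)+\epsilon(k')]}\,dk\,dk'\,dp,
\end{equation*}
where the four arguments of $\epsilon$ are restricted to $\Sigma$. Exchanging
$k$ and $k'$ shows that this is even in $t$. Its mean is the measure of the set
on which the bracket vanishes. By H\"older's inequality it is enough to show
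that this set is null.

Suppose it is not. Fix a $k'$ for which the section has positive measure, and
put $c(p)=\epsilon(k'+p)-\epsilon(k')$. Then the set
\begin{equation*}
{\cal E}=\{(k,p)\ |\ k,\,k+p,\,k'+p\in\Sigma,\
\epsilon(k+p)=\epsilon(k)+c(p)\}
\end{equation*}
has positive measure. We use a local form of the linearity test of Blum, Luby
and Rubinfeld [BLR].

By Lebesgue's density theorem there are small closed cubes $Q,Q'$ in
$(-\pi,\pi)^d$ such that $\cal E$ fills more than $95\%$ of $Q\times Q'$.
Translations are continuous in $L^1$. So for every sufficiently small
$y\in\R^d$, more than $90\%$ of the points $(k,p)\in Q\times Q'$ have the
property that both $(k,p)$ and $(k+y,p-y)$ belong to $\cal E$. At these points,
\begin{equation*}
\epsilon(k+y)-\epsilon(k)=c(p)-c(p-y).
\end{equation*}
Fixing a suitable $p$, we find a number $\sigma(y)$, necessarily unique, such
that the set
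\begin{equation*}
Q_y=\{k\in Q\ |\ k,\,k+y\in\Sigma,\ \epsilon(k+y)-\epsilon(k)=\sigma(y)\}
\end{equation*}
fills more than $90\%$ of $Q$. For small $y,y'$, the three sets $Q_y$,
$Q_{y'}-y$ and $Q_{y+y'}$ have a common point. Hence
$\sigma(y+y')=\sigma(y)+\sigma(y')$.

Extend $\epsilon$ by zero outside $\Sigma$. As $y\to0$,
$\epsilon(\cdot+y)\to\epsilon$ in measure, and so $\sigma(y)\to0$. A locally
additive function which is continuous at the origin is linear near the origin,
so $\sigma(y)=v\cdot y$ for small $y$. This is also true for functions with
values in $\R/2\pi\Z$. By Fubini's theorem, some $k$ belongs to $Q_y$ for a set
of small $y$ of positive measure. For these $y$ we have
$\epsilon(k+y)=\epsilon(k)+v\cdot y$, in contradiction with
\eqref{dispersive}. \eop

\subsection{Proofs of \eqref{bch} and Lemma \ref{comm}}
\label{appcomm}

{\it Proof of \eqref{bch}.} Call the right side $\delta$, and let
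$V(s)=e^{-is(X+Y)}e^{isX}e^{isY}$. Then
\begin{equation*}
V'(s)=e^{-is(X+Y)}\,i\big(e^{isX}Ye^{-isX}-Y\big)\,e^{is(X+Y)}\,V(s)
=\big(-s[X,Y]+R(s)\big)V(s),
\end{equation*}
where $\|R(s)\|\leq\frac32s^2\delta$ by Taylor's formula. The operators
$e^{s^2[X,Y]/2}$ are unitary. So the derivative of $e^{s^2[X,Y]/2}V(s)$ has norm
at most $\frac32s^2\delta$. Integrate over $[0,1]$. \eop

{\it Proof of Lemma \ref{comm}.} Constants $c$ may depend on the families, but
not on $t$. We write $\vartheta=\vartheta(t)$. By locality,
\begin{equation}
[B(f),B'(f')\}=\sum_yC_y(w_y),\qquad
C_y=[B,\alpha_y(B')\},\quad w_y(x)=f(x)f'(x+y),
\label{expand}
\end{equation}
where $y$ runs through a fixed finite set. For the functions occurring in dilute
families,
\begin{equation}
\|w_y\|_1\leq c,\qquad\|w_y\|_2\leq c\vartheta,\qquad
\|w_y\|_\infty\leq c\vartheta^2 .
\label{weights}
\end{equation}
It is enough to treat a single term $C(w)$ of \eqref{expand}.

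1) Here $C$ is even. Put $\phi(z)=\omega(C^*\alpha_z(C))-|\omega(C)|^2$. For
every $r\geq1$,
\begin{equation}
\big\|\big(C(w)-\omega(C(w))\big)\Omega\big\|^2
\leq\|w\|_1^2\sup_{|z|>r}|\phi(z)|+c\,r^d\,\|w\|_1\|w\|_\infty .
\label{lln}
\end{equation}
Let $\vartheta\to0$ and then $r\to\infty$, using \eqref{mixing}.

2) By locality, $\|[\alpha_x(C),Z_t]\|\leq c\vartheta$ uniformly in $x$. Hence
$\|[C(w),Z_t]\|\leq c\vartheta\|w\|_1$.

3) Now $C$ is odd. By locality and the Cauchy--Schwarz inequality,
\begin{equation*}
\|C(w)\|^2\leq\|C(w)^*C(w)+C(w)C(w)^*\|\leq c\|w\|_2^2\leq c\vartheta^2 .
\end{equation*}

4) We use Stein's method [St]. Write $X=X_t=\sum_xA_x$, where $A_x$ is even and
selfadjoint, $\omega(A_x)=0$, and $A_x\in\A_{\Lambda_0+x}$ for a fixed cube
$\Lambda_0$. We have $\|A_x\|\leq c\vartheta$ and $\sum_x\|A_x\|^2\leq c$. Let
$R_x$ be the sum of those $A_y$ for which $\Lambda_0+y$ meets $\Lambda_0+x$.
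Since $\omega$ is a product state, $\omega(A_xe^{is(X-R_x)})=0$. For
$0\leq s\leq1$,
\begin{equation*}
e^{isX}-e^{is(X-R_x)}=i\int_0^se^{ir(X-R_x)}R_xe^{-irX}\,dr\ e^{isX}
=isR_xe^{isX}+O\big(\|[X,R_x]\|+\|R_x\|^2\big)
\end{equation*}
in norm. The error terms, multiplied by $\|A_x\|$ and summed over $x$, are at
most $c\vartheta$. With $G(s)=\omega(e^{isX})$ and $Q=\sum_xA_xR_x$, we get
\begin{equation*}
G'(s)=i\sum_x\omega(A_xe^{isX})=-s\,\omega(Qe^{isX})+O(\vartheta).
\end{equation*}
The operator $Q^*$ is a finite sum of terms $C(w)$, with fixed even $C\in\A$ and
with $w$ satisfying \eqref{weights}. Moreover $\omega(Q)=\omega(X^2)$. By
\eqref{lln}, $G'(s)+s\,\omega(X^2)G(s)\to0$ uniformly on $[0,1]$. Since
$G(0)=1$, it follows that $G(1)-e^{-\omega(X^2)/2}\to0$. \eop

\end{document}
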